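\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Einstein-Sasaki $5$-manifolds of cohomogeneity one]
{A short classification of Einstein-Sasaki $5$-manifolds of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Conti states that a compact simply-connected Einstein-Sasaki
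$5$-manifold whose isometry group acts with cohomogeneity one is one of the
$Y^{p,q}$. This is false as it stands, because Li and Sun have found a
counterexample on $S^5$. We give a short proof of the corrected statement:
their metric is the only exception.
\end{abstract}
\maketitle

\section*{Introduction}
A Riemannian manifold is Einstein-Sasaki when its metric cone is Ricci-flat and
K\"ahler. In dimension five, the simply-connected homogeneous examples are the
round sphere and the Stiefel manifold $V_{2,4}=\SO(4)/\SO(2)$. Next in order of
symmetry come the metrics of cohomogeneity one, of which Gauntlett, Martelli,
Sparks and Waldram \cite{GMSW} found an infinite family $Y^{p,q}$ on
$S^2\times S^3$. The main theorem of Conti's paper \cite[Theorem~11]{Conti}
asserts that there are no others, and gives their group diagrams.

That assertion cannot be proved, for it is not true. Let $L(2,2,2,k)$ be the
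link of the singularity
\[z_1^2+z_2^2+z_3^2+z_4^k=0\;,\]
on which $\SO(3)\times\Un(1)$ acts with cohomogeneity one. For $k=1,2$ one
recovers the homogeneous examples. Gauntlett, Martelli, Sparks and Yau
\cite{GMSY} showed that for $k\geq4$ the natural characteristic vector field
admits no Einstein-Sasaki metric. Li and Sun \cite{LiSun} then proved that a
metric does exist on $L(2,2,2,3)\cong S^5$, and noted the conflict with
\cite{Conti}. Li \cite{Li} confirmed their result numerically and traced the
conflict to cases omitted in \cite{Conti}.

In this paper we prove that \emph{a compact simply-connected Einstein-Sasaki
$5$-manifold whose isometry group has cohomogeneity one is either a $Y^{p,q}$ or
$L(2,2,2,3)$ with the Li-Sun metric}. In the first case we obtain the whole
conclusion of Conti's theorem, including the diagram, the explicit metric and
the diffeomorphism type. So that theorem holds once a single manifold is
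excluded. We have not found the corrected statement in the literature. The
existence theorems of \cite{GMSW,LiSun} are quoted only to identify the metrics
that we find and to know that they occur.

Our method is to evaluate the defining forms on Killing fields along one normal
geodesic. This leads directly to a pair of first order equations,
\[\frac{dF}{dx}=x(\coth s-x)\;,\qquad \frac{ds}{dx}=\frac xF\;.\]
The degenerate solutions $s\equiv\infty$ give the $Y^{p,q}$. For the others, one
order of vanishing and one integral leave three possible intervals for $x$, and
a monotone quantity shows that each interval carries at most one solution. Since
Einstein metrics are analytic, the local form determines the manifold. We
therefore need neither the classification of invariant coframes on
$\SU(2)\times\Un(1)$ nor the criteria for extending tensors across special
orbits, which make up much of \cite{Conti}.

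Some ingredients are borrowed. The equations above are those of Dancer and
Strachan \cite{DancerStrachan} for the transverse K\"ahler-Einstein metric,
written in other variables. Up to a factor, $s$ is the coordinate used in the
appendix of \cite{GMSY} and in \cite{Li}, and our bound $k<4$ is an elementary
form of the obstruction in \cite{GMSY}. The freeness argument in
Lemma~\ref{lemma:Group}, combinations like the $U,V$ of
Section~\ref{sec:Evolution}, and the appeal to Smale's theorem appear in
\cite{Conti}. The identity \eqref{eqn:Ratio} appears in \cite{GMSW}. No result
of \cite{Conti} is used.

\section{Einstein-Sasaki structures and their symmetries}
Throughout, $(M,g)$ is a compact simply-connected Einstein-Sasaki $5$-manifold.
Its characteristic vector field $\xi$ is a unit Killing field, dual to the
contact form $\alpha$. The bundle $\ker\alpha$ carries a complex structure $J$,
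the form $\omega=g(J\cdot,\cdot)$, and a $(2,0)$-form $\Omega$ which has modulus
one on unitary bases. We extend both forms by $\xi\hook\omega=0=\xi\hook\Omega$.
Then
\begin{equation}\label{eqn:ES}
d\alpha=2\omega\;,\qquad d\Omega=3i\,\alpha\wedge\Omega\;,
\end{equation}
and these conditions determine $\Omega$ up to a constant phase (see
\cite{Sparks}). We shall use two standard facts.

\smallskip
(A) Einstein metrics are real analytic \cite{DeTurckKazdan}. Hence two compact
simply-connected Einstein manifolds that contain isometric open sets are
isometric \cite[Ch.~VI, Corollary~6.4]{KN}.

\smallskip
(B) Let a compact connected group act isometrically on $M$ with cohomogeneity
one. There is a unit speed geodesic $\gamma\colon[t_-,t_+]\to M$ that meets each
orbit once, orthogonally. Its interior points lie on principal orbits and all
have the same stabilizer. Since $M$ is simply connected, the two special orbits,
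through $\gamma(t_\pm)$, have codimension at least two. Their stabilizers act
transitively on the normal spheres, and $M$ is the union of their normal disc
bundles \cite{Bredon,GWZ}.

\begin{lemma}\label{lemma:Alpha}
Unless $M$ is the round sphere, the identity component of its isometry group
preserves $\alpha$.
\end{lemma}
\begin{proof}
The cone over $M$ is not flat, so it is irreducible by Gallot's theorem
\cite{Gallot}. By Berger's list its holonomy is $\SU(3)$, and so every parallel
$2$-form is a multiple of the K\"ahler form $r\,dr\wedge\alpha+r^2\omega$. A
connected group of isometries must fix this form, and hence $\alpha$.
\end{proof}

Call a compact connected group of isometries $\I$ \emph{admissible} if it
preserves $\alpha$, contains the flow of $\xi$ and acts with cohomogeneity one.
Fix such a group and a geodesic $\gamma$ as in (B), and put $\nu=\gamma'$. Since
$\xi$ is tangent to the orbits, $\nu$ lies in $\ker\alpha$. Let $G$ be the
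identity component of the subgroup of $\I$ that fixes $\Omega$. We regard the
Lie algebras $\lie{i}$ and $\lie{g}$ as algebras of vector fields on $M$. For
$X,Y\in\lie{i}$, Cartan's formula gives
\begin{equation}\label{eqn:Moment}
d(\alpha(X))=-2X\hook\omega\;,\qquad\text{whence}\qquad
\alpha([X,Y])=2\omega(X,Y)\;.
\end{equation}

\begin{lemma}\label{lemma:Group}
The group $G$ acts freely on the principal orbits. Moreover
$\lie{i}=\lie{g}\oplus\R\xi$ and $\lie{g}=\su(2)\oplus\lie{z}$, where $\lie{z}$
is central and $\dim\lie{z}\leq1$.
\end{lemma}
\begin{proof}
The group $\I$ fixes $\xi$ and multiplies $\Omega$ by a unitary character. As
$\Lie_\xi\Omega=3i\Omega$, we get $\lie{i}=\lie{g}\oplus\R\xi$. An element of
$G$ that fixes an interior point of $\gamma$ acts on $\ker\alpha\cong\C^2$ as an
element of $\SU(2)$ fixing $\nu$. Its differential is then the identity, so the
element is trivial. Since $G$ is normal in $\I$, it acts freely on each
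principal orbit, and $\dim G\leq4$. Finally, $\omega$ has rank four and cannot
vanish on the hyperplane $\nu^\perp$, so $\lie{g}$ is not abelian by
\eqref{eqn:Moment}. A compact non-abelian Lie algebra of dimension at most four
has the stated form.
\end{proof}

\section{Evolution along a normal geodesic}\label{sec:Evolution}
Along $\gamma$, let $E$ be the unit vector in $\ker\alpha$ that is orthogonal to
$\nu,J\nu$ and satisfies $\Omega(\nu,E)=1$. Letting $i$ act as $J$, we can write
each $X\in\lie{g}$ along $\gamma$ as
\[X=a_X\,\xi+c_X\,J\nu+w_X\,E\;,\]
where $a_X,c_X$ are real and $w_X$ is complex. These functions are smooth on the
closed interval $[t_-,t_+]$, and
\[\omega(X,Y)=\im(\bar w_Xw_Y)\;,\qquad \Omega(X,Y)=i(c_Xw_Y-c_Yw_X)\;.\]
A prime will always mean $d/dt$. From \eqref{eqn:Moment} we obtain
\begin{equation}\label{eqn:A}
a_X'=2c_X\;,\qquad a_{[X,Y]}=2\im(\bar w_Xw_Y)\;.
\end{equation}
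Because $X$ and $Y$ preserve $\Omega$, Cartan's formula and \eqref{eqn:ES} give
\begin{equation}\label{eqn:Cartan}
d\bigl(\Omega(X,Y)\bigr)=-\Omega([X,Y],\cdot)+3i\,(\alpha\wedge\Omega)(X,Y,\cdot)\;.
\end{equation}
Evaluated on $\nu$, this reads
\begin{equation}\label{eqn:W}
(c_Xw_Y-c_Yw_X)'=-i\,w_{[X,Y]}-3(a_Xw_Y-a_Yw_X)\;.
\end{equation}
We call a basis $X_1,X_2,X_3$ of $\su(2)$ \emph{standard} if $[X_1,X_2]=X_3$ and
cyclically, and we write $a_j,c_j,w_j$ for the coefficients of $X_j$.

\begin{lemma}\label{lemma:Basis}
We have $w_Z=0$ for all $Z\in\lie{z}$. There is a standard basis such that
$a_1>0$ on $(t_-,t_+)$ and
\[a_2=a_3=c_2=c_3=0\;,\qquad w_1=0\;.\]
\end{lemma}
\begin{proof}
Fix $t\in(t_-,t_+)$. The fields in $\lie{i}$ span $\nu^\perp$, so
$w\colon\lie{g}\to\C$ is onto. By \eqref{eqn:A}, its kernel consists of the $X$
such that $a_{[X,Y]}=0$ for all $Y$. Thus $w$ vanishes on $\lie{z}$, and $a$
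does not vanish on $\su(2)$. Choose a standard basis with $a_1>0$ and
$a_2=a_3=0$ at time $t$. At that time $w_1=0$, and $w_2,w_3$ are independent
over $\R$.

Now take $(X,Y)=(X_2,X_3)$ in \eqref{eqn:Cartan} and evaluate on $X_1$. The left
side is $\Omega(X_3,X_3)-\Omega(X_2,X_2)=0$, and the right side is
$3ia_1\Omega(X_2,X_3)$. Hence $c_2w_3=c_3w_2$, which forces $c_2=c_3=0$, that is
$a_2'=a_3'=0$. So the nowhere zero curve $a(t)\in\su(2)^*$ is always
proportional to its derivative. It therefore stays on a ray, and the same basis
serves for all $t$.
\end{proof}

Fix such a basis and set
\[x=3a_1\;,\qquad c=c_1\;,\qquad U=w_2-iw_3\;,\qquad V=w_2+iw_3\;.\]
Equation \eqref{eqn:W} gives $(cw_2)'=-iw_3-xw_2$ and $(cw_3)'=iw_2-xw_3$.
Together with \eqref{eqn:A}, this yields the evolution equations
\begin{equation}\label{eqn:Evolution}
\left\{\begin{gathered}
x'=6c\;,\qquad \abs{U}^2-\abs{V}^2=\tfrac23x\;,\\
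(cU)'=(1-x)U\;,\qquad (cV)'=-(1+x)V\;,
\end{gathered}\right.
\end{equation}
which hold on $[t_-,t_+]$.

\section{The local metrics}\label{sec:Local}
Let $\SU(2)$ act on $M$ by integrating $\su(2)$. Let $e_1,e_2,e_3$ be the
left-invariant fields on $\SU(2)$ that correspond to $X_1,X_2,X_3$, with dual
forms $e^j$. Passing to the fields of a left action reverses brackets, so
$de^1=e^2\wedge e^3$ and cyclically. We first dispose of a degenerate case.

\begin{lemma}\label{lemma:Stiefel}
If $c$ vanishes at an interior point, then $x\equiv1$ and $M$ is isometric to
$V_{2,4}$.
\end{lemma}
\begin{proof}
At that point $X_1$ is a multiple of $\xi$. The stabilizer is constant along the
interior of $\gamma$, so $c\equiv0$. Then \eqref{eqn:Evolution} gives $x=1$ and
$V=0$, so that $w_3=iw_2$ and $\abs{w_2}^2=\frac16$. Since $\lie{i}$ spans
$\nu^\perp$, some $Z\in\lie{z}$ has $c_Z\not\equiv0$. By \eqref{eqn:W} we have
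$(c_Zw_2)'=-3a_Zw_2$, and as $\abs{w_2}$ is constant, $c_Z'=-3a_Z$. Also
$a_Z'=2c_Z$. After rescaling $Z$ and translating $t$,
\[a_Z=-\tfrac13\cos\theta\;,\qquad c_Z=\tfrac1{\sqrt6}\sin\theta\;,\qquad
\theta=\sqrt6\,t\;.\]
The map $(h,\phi,t)\mapsto h\exp(\phi Z)\gamma(t)$, $h\in\SU(2)$, pulls $g$ back
to
\[\tfrac19(e^1-\cos\theta\,d\phi)^2+\tfrac16(d\theta^2+\sin^2\theta\,d\phi^2)
+\tfrac16\bigl((e^2)^2+(e^3)^2\bigr)\;.\]
This is the usual local form of the homogeneous metric on $V_{2,4}$, called
$T^{1,1}$ in \cite[\S5]{GMSW}. Now apply (A).
\end{proof}

Assume from now on that $c$ has no interior zero. Reversing $t$ if necessary, we
have $c>0$ on $(t_-,t_+)$, so $x$ increases from $x_-\geq0$ to $x_+$. In the
interior, $cU$ and $cV$ solve linear equations with real coefficients. Hence
their arguments are constant, and $V$ vanishes everywhere or nowhere. A rotation
of $X_2,X_3$ multiplies $U$ and $V$ by opposite phases, and a change in the
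phase of $\Omega$ multiplies them by equal phases. So we may assume
$U>V\geq0$ in the interior. Define
\[F=3xc^2\;,\qquad s=\log(U/V)\in(0,\infty]\;,\]
with the convention $\coth\infty=\tanh\infty=1$.

\begin{proposition}\label{prop:Local}
The map $(h,\psi,t)\mapsto h\exp(\psi\xi)\gamma(t)$ is a local diffeomorphism
from $\SU(2)\times\R\times(t_-,t_+)$ to $M$, which pulls $g$ back to
\begin{equation}\label{eqn:Metric}
\Bigl(d\psi+\frac x3e^1\Bigr)^2+\frac{x\,dx^2}{12F}+\frac F{3x}(e^1)^2
+\frac x6\Bigl(\coth\frac s2\,(e^2)^2+\tanh\frac s2\,(e^3)^2\Bigr)\;.
\end{equation}
As functions of $x$, $F$ and $s$ satisfy $F(x_\pm)=0$ and
\begin{equation}\label{eqn:ODE}
\frac{dF}{dx}=x(\coth s-x)\;,\qquad \frac{ds}{dx}=\frac xF\;,
\end{equation}
the last equation being omitted if $V\equiv0$. At an endpoint where $x>0$, we
have $c=0$ and $c'=1-x$.
\end{proposition}
\begin{proof}
Along $\gamma$ we have
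\[X_1=\tfrac x3\xi+cJ\nu\;,\qquad X_2=\tfrac12(U+V)E\;,\qquad
X_3=\tfrac12(U-V)JE\;.\]
Since $U^2-V^2=\frac23x$ and $dx=6c\,dt$, this gives \eqref{eqn:Metric}. Next,
$F=\frac92\bigl((cU)^2-(cV)^2\bigr)$, so \eqref{eqn:Evolution} gives
\[F'=9c\bigl(U^2+V^2-\tfrac23x^2\bigr)=6cx(\coth s-x)\;,\qquad s'=\frac2c\;.\]
Dividing by $x'=6c$ we obtain \eqref{eqn:ODE}. Wherever $xc\neq0$, the fields
$\xi,X_1,X_2,X_3$ are independent, so $xc=0$ at $t_\pm$ by (B). If $x>0$ at an
endpoint, then $c=0$ and $U\neq0$ there, and $(cU)'=(1-x)U$ gives $c'=1-x$.
\end{proof}

When $V\equiv0$, the equation for $F$ integrates to
\begin{equation}\label{eqn:Cubic}
F=18A+\tfrac12x^2-\tfrac13x^3
\end{equation}
for some constant $A$. Since $F$ vanishes at $x_\pm$, there are two
possibilities. The first is $x_-=0$, $A=0$, $x_+=\frac32$. The substitution
$x=\frac32\sin^2t$ then turns \eqref{eqn:Metric} into
\[\bigl(d\psi+\tfrac12\sin^2t\,e^1\bigr)^2+dt^2
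+\tfrac14\sin^2t\,\bigl(\cos^2t\,(e^1)^2+(e^2)^2+(e^3)^2\bigr)\;,\]
the round metric written over the Fubini-Study metric, and $M$ is the round
sphere by (A). The second is
\begin{equation}\label{eqn:Range}
0<x_-<1<x_+<\tfrac32\;,\qquad -\tfrac1{108}<A<0\;.
\end{equation}

\section{From local to global}
We begin with the case $V\not\equiv0$, in which we do not solve the equations.

\begin{proposition}\label{prop:Triaxial}
If $V\not\equiv0$, then $x_-=0$ and $x_+=1+2/k$, where $k\in\{1,2,3\}$. The
integer $k$ determines $M$ up to isometry.
\end{proposition}
\begin{proof}
Recall that $s>0$ and $s'=2/c$. If $c(t_-)$ were zero, then $c=O(t-t_-)$, and
$s$ would tend to $-\infty$ at $t_-$. So $c(t_-)>0$, and therefore $x_-=0$. By
\eqref{eqn:ODE},
\[0=\int_0^{x_+}x(\coth s-x)\,dx>\int_0^{x_+}x(1-x)\,dx
=\tfrac12x_+^2-\tfrac13x_+^3\;,\]
so $x_+>\frac32$. In other words, the number $k=2/(x_+-1)$ lies in $(0,4)$.

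Put $\tau=t_+-t$. By Proposition~\ref{prop:Local}, $c=2\tau/k+O(\tau^2)$, and
hence
\begin{equation}\label{eqn:Log}
s=-k\log\tau+O(1)\;.
\end{equation}
Since $U(t_+)>0$, the function $V=Ue^{-s}$ lies between two positive multiples
of $\tau^k$ near $t_+$. But $V$ is smooth up to $t_+$, so $k$ is an integer by
Taylor's theorem.

Suppose that two manifolds have the same $k$. They give solutions $(F,s)$ and
$(\tilde F,\tilde s)$ of \eqref{eqn:ODE} on the same interval $(0,x_+)$. The
function $P=(F-\tilde F)(s-\tilde s)$ satisfies
\[\frac{dP}{dx}=x(\coth s-\coth\tilde s)(s-\tilde s)
-\frac{x(F-\tilde F)^2}{F\tilde F}\;,\]
and both terms on the right are non-positive. As $x\to0$ we have $P\to0$,
because $F,\tilde F\to0$ while $s,\tilde s$ are positive and increasing, hence
bounded near $0$. Near $x_+$, both $F$ and $x_+-x$ are comparable to $\tau^2$.
So $F=O(x_+-x)$, and $s=O(\abs{\log(x_+-x)})$ by \eqref{eqn:Log}. The same holds
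for $\tilde F,\tilde s$, so $P\to0$ at $x_+$ as well. Therefore $P\equiv0$, and
both terms above vanish. Thus $F=\tilde F$ and $s=\tilde s$, and the manifolds
are isometric by \eqref{eqn:Metric} and (A).
\end{proof}

\begin{remark}
Here $X_3$ vanishes at $\gamma(t_-)$, since $U=V$ there. This type of special
orbit is the one missed in \cite{Conti}. In the notation of that paper, the
proof of Lemma~9 deduces $C+m=0$ from $\Delta(0)=0$. The computation only gives
$q(C+m)=0$, and the orbit above has $q=0$.
\end{remark}

To recognize the three manifolds, we quote the following. Let $\zeta$ generate
the circle action with weights $(k,k,k,2)$ on the simply-connected manifold
$L(2,2,2,k)$. For $k=1,2,3$, this manifold has an Einstein-Sasaki structure with
$\xi=\frac3{k+2}\zeta$, invariant under the action of $\SO(3)$ on $z_1,z_2,z_3$.
For $k=1,2$ these are the round sphere and $V_{2,4}$. For $k=3$, existence is
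the result of Li and Sun \cite{LiSun}, and invariance follows from Matsushima's
theorem, as explained in the appendix of \cite{GMSY}. In each case
$\SO(3)\times\Un(1)$ induces an admissible group.

\begin{lemma}\label{lemma:Links}
The manifold corresponding to $k$ in Proposition~\ref{prop:Triaxial} is
$L(2,2,2,k)$. The isometry group of $L(2,2,2,3)$ acts with cohomogeneity one.
\end{lemma}
\begin{proof}
On $L(2,2,2,k)$, take $\gamma$ through a point proportional to $(1,i,0,0)$. At
this point, the generator $X\in\su(2)$ of the unit speed rotations of the
$(z_1,z_2)$-plane equals $\pm\zeta/k=\pm\frac{k+2}{3k}\xi$. Thus $a_X\neq0$ and
$w_X=0$ there. The first condition gives $x\neq0$, so that $w_2,w_3$ are
independent, and then the second gives $X=\pm X_1$. Hence $c=0$ and
$x=1+2/k>\frac32$ at this point. By Section~\ref{sec:Local}, the point is an
endpoint of $\gamma$ and $V\not\equiv0$. Proposition~\ref{prop:Triaxial}
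therefore applies, with $x_+=1+2/k$.

On $L(2,2,2,3)$, the orbits of $\xi$ contained in $\{z_4=0\}$ are shorter than
the generic ones. This cannot happen on the round sphere, where the orbits of a
unit Killing field are great circles. By Lemma~\ref{lemma:Alpha}, it cannot
happen on any other homogeneous example either. So the isometry group is not
transitive.
\end{proof}

In the case $V\equiv0$, an additional symmetry appears.

\begin{lemma}\label{lemma:Extra}
Suppose that $\I$ is the identity component of the isometry group, $V\equiv0$,
and \eqref{eqn:Range} holds. Then $\lie{z}$ is spanned by a field $Z$ equal to
$X_1-\frac13\xi$ along $\gamma$, and $G$ has the same orbits as $\I$. The
stabilizer of $\gamma(t_\pm)$ in $G$ is a circle $S_\pm$, generated with period
$2\pi$ by
\[W_\pm=X_1+\lambda_\pm Z\;,\qquad \lambda_\pm=\frac{x_\pm}{1-x_\pm}\;.\]
\end{lemma}
\begin{proof}
Define $\mu\colon M\to\R^3$ by $\mu_j=\alpha(X_j)$. The function $\abs{\mu}$ is
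$\I$-invariant and equals $x/3$ along $\gamma$, so it never vanishes. Hence
\[Z=\frac1{\abs{\mu}}\sum_j\mu_jX_j-\frac13\xi\]
is a smooth $\I$-invariant field, equal to $X_1-\frac13\xi$ along $\gamma$. In
the coordinates of Proposition~\ref{prop:Local},
\[Z=e_1-\tfrac13\partial_\psi\;,\qquad
\Omega=\tfrac12Ue^{3i\psi}(dt+ic\,e^1)\wedge(e^2+ie^3)\;.\]
Since $\Lie_{e_1}e^1=0$ and $\Lie_{e_1}(e^2+ie^3)=i(e^2+ie^3)$, the field $Z$
preserves $\Omega$ and the metric \eqref{eqn:Metric}, in which $s=\infty$. By
invariance and continuity it does so on all of $M$, and thus spans $\lie{z}$.
Along $\gamma$ we have $\xi=3(X_1-Z)$, so $G$ and $\I$ have the same orbits.

At $\gamma(t_\pm)$ we have $X_1=\frac13x_\pm\xi$ and $Z=\frac13(x_\pm-1)\xi$,
while $X_2,X_3,\xi$ are independent. So the special orbit has codimension two,
and $W_\pm$ spans the Lie algebra of $S_\pm$. By (B) and
Lemma~\ref{lemma:Group}, $S_\pm$ acts simply transitively on the unit normal
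circle. At $t_\pm$, the coefficients $a$ and $w$ of $W_\pm$ have zero
derivative, and so
\[\nabla_\nu W_\pm=(1+\lambda_\pm)\,c'J\nu=(1+\lambda_\pm)(1-x_\pm)J\nu=J\nu\;.\]
Thus $W_\pm$ rotates the normal plane at unit speed, and its period is $2\pi$.
\end{proof}

\section{Classification}
Let $e_4$ be a generator of $\Un(1)$ with period $2\pi$, and $e^4$ the dual
form. In the maximal torus $T^2\subset\SU(2)\times\Un(1)$, we write
$(e^{i\theta},e^{i\phi})$ for $(\exp2\theta e_1,\exp\phi e_4)$. The diagram
$K\subset\{H_-,H_+\}$ of an action lists the stabilizers at the interior points
and at the endpoints of $\gamma$.

\begin{theorem}\label{thm:Classification}
Let $M$ be a compact simply-connected Einstein-Sasaki $5$-manifold whose
isometry group acts with cohomogeneity one. Then exactly one of the following
holds.
\begin{enumerate}
\item[(i)] $M$ is isometric to $Y^{p,q}$ for some coprime integers $0<q<p$, and
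diffeomorphic to $S^2\times S^3$. The group $\SU(2)\times\Un(1)$ acts on $M$
with diagram
\begin{align*}
K&=\bigl\langle(-1,e^{2\pi iq_+/\sigma_+}),(-1,e^{2\pi iq_-/\sigma_-})\bigr\rangle\;,\\
H_\pm&=\bigl\{(e^{i\sigma_\pm\theta/2},e^{iq_\pm\theta})\mid\theta\in\R\bigr\}\cdot K\;,
\end{align*}
where $\sigma_\pm/2$ is a positive integer coprime to $q_\pm$, and
$K\cap(H_\pm)_0$ has order $\sigma_\pm$. There are constants $C\neq0$ and
$-\frac1{108}<A<0$ such that the positive roots $\Delta_-<\Delta_+$ of
$R(\Delta)=A+\Delta^2-4\Delta^3$ satisfy
\[\frac{q_\pm}{\sigma_\pm}=\frac1C\,\frac{6\Delta_\pm}{1-6\Delta_\pm}\;,\]
and for $\Delta_-<\Delta<\Delta_+$ the metric is
\[\Bigl(2\Delta(e^1+Ce^4)-\frac C3e^4\Bigr)^2+\frac R\Delta(e^1+Ce^4)^2
+\Delta\bigl((e^2)^2+(e^3)^2\bigr)+\frac\Delta R\,d\Delta^2\;.\]
\item[(ii)] $M$ is isometric to $L(2,2,2,3)$ with the Li-Sun metric, and
diffeomorphic to $S^5$.
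\end{enumerate}
Case \textup{(ii)} does occur.
\end{theorem}
\begin{proof}
Let $\I$ be the identity component of the isometry group. Since $M$ is not
homogeneous, $\I$ is admissible by Lemma~\ref{lemma:Alpha}, and $c$ has no
interior zero by Lemma~\ref{lemma:Stiefel}. If $V\not\equiv0$, then $M$ is
$L(2,2,2,k)$ with $k\leq3$, by Proposition~\ref{prop:Triaxial} and
Lemma~\ref{lemma:Links}. The values $k=1,2$ give homogeneous metrics, so $k=3$.
This link is diffeomorphic to $S^5$ \cite{Brieskorn}, and it satisfies the
hypothesis by Lemma~\ref{lemma:Links}.

Suppose that $V\equiv0$. As $M$ is not the round sphere, \eqref{eqn:Range} holds
and Lemma~\ref{lemma:Extra} applies. Write $G=(\SU(2)\times\Un(1))/K$ with $K$
finite and central, and let $CZ$ be the field generated by $e_4$. Then $K$ is
the principal stabilizer. With $\Delta=x/6$ we have $F=18R$, and the metric in
(i) is read off from the values of $X_1,X_2,X_3$ and $CZ$ along $\gamma$.

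Since $W_\pm$ has period $2\pi$ in $G$, the element
$(-1,e^{2\pi i\lambda_\pm/C})$ lies in the finite group $K$. So $\lambda_\pm/C$
is rational, and we can write it as $q_\pm/\sigma_\pm$ with $\sigma_\pm/2$ a
positive integer coprime to $q_\pm$. The preimage of $S_\pm$ is then the group
$H_\pm$ of the statement, whose identity component covers $S_\pm$ exactly
$\sigma_\pm$ times. By (B) and van Kampen's theorem, $\pi_1(M)$ is the quotient
of $\pi_1(G)$ by the classes of $S_+$ and $S_-$, so these two loops generate
$\pi_1(G)$. The endpoints of their lifts to $\SU(2)\times\Un(1)$ therefore
generate $K$, which gives the diagram.

The equivariant map $\mu/\abs{\mu}\colon M\to S^2$ is a fibre bundle with fibre
$N=T^2\cdot\gamma$. This fibre is the union of two solid tori with meridians
$S_+$ and $S_-$. As $\lambda_+\neq\lambda_-$, it is a lens space, so
$\pi_2(N)=0$ and $\pi_1(N)$ is finite. The exact sequence
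\[0\to\pi_2(M)\to\pi_2(S^2)\to\pi_1(N)\]
gives $H_2(M)\cong\pi_2(M)\cong\Z$. Moreover $M$ is spin, since it has an
$\SU(2)$-structure. By Smale's theorem \cite{Smale}, a closed simply-connected
spin $5$-manifold is determined by $H_2$, so $M$ is diffeomorphic to
$S^2\times S^3$.

It remains to identify the metric. The equation $F(x_+)=F(x_-)$ says that
$x_++x_-=\frac23(x_+^2+x_+x_-+x_-^2)$, and hence
\begin{equation}\label{eqn:Ratio}
\frac{\lambda_++\lambda_-}{\lambda_+-\lambda_-}
=\frac{x_++x_--2x_+x_-}{x_+-x_-}=\frac23(x_+-x_-)\;.
\end{equation}
The left side is rational, and the right side lies in $(0,1)$ by
\eqref{eqn:Range}. So $x_+-x_-=3q/2p$ with $0<q<p$ coprime. Take Euler angles
such that $e^1=-(d\beta+\cos\theta\,d\phi)$, and set
\[y=1-x\;,\qquad \hat\psi=3\psi-\beta\;,\qquad a=1+108A\;,\qquad
f=\frac{2(a-3y^2+2y^3)}{1-y}=\frac{12F}x\;.\]
Then \eqref{eqn:Metric} becomes
\begin{multline*}
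\frac{1-y}6(d\theta^2+\sin^2\theta\,d\phi^2)+\frac{dy^2}f
+\frac f{36}(d\beta+\cos\theta\,d\phi)^2\\
+\frac19\bigl(d\hat\psi-\cos\theta\,d\phi+y(d\beta+\cos\theta\,d\phi)\bigr)^2\;.
\end{multline*}
By \cite[\S\S2--4]{GMSW}, $Y^{p,q}$ is a compact simply-connected manifold with
exactly this local form, where $a\in(0,1)$ is the unique value for which the two
smallest roots of $a-3y^2+2y^3$ differ by $3q/2p$. Our roots $1-x_\pm$ have this
property, so $M$ is isometric to $Y^{p,q}$ by (A).
\end{proof}

Case (i) is the conclusion of \cite[Theorem~11]{Conti}. That theorem is thus
correct for every $M$ not diffeomorphic to $S^5$, and on $S^5$ it fails for
exactly one metric up to isometry.

\end{document}
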